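\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\tilde H}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Global Strichartz estimates on manifolds with convex ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Strichartz inequalities
$\|e^{it\Delta}f\|_{L^q_tL^r_x}\le C\|f\|_{L^2}$, for all admissible exponents
with $q>2$ and all dimensions $n\ge2$, on non-trapping manifolds whose ends obey
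scale-invariant bounds and carry a uniformly convex function of quadratic growth.
The ends need not converge to a cone. Under a quantitative convexity condition,
satisfied by every asymptotically conic manifold, the estimates are global in
time, and outside a compact set they hold whatever the trapping. For $q>2$ this
answers a question of Bouclet and Mizutani. The range is sharp: the endpoint
$q=2$ fails for a smooth non-trapping metric of this class on $\R^n$, $n\ge 3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hassell, Tao and Wunsch \cite{HTW} established the non-endpoint Strichartz
inequalities, locally in time and without loss of derivatives, on non-trapping
manifolds whose metric converges to a cone at a power rate. We show that neither
the rate nor the cone is needed. Throughout, $(M,g)$ is a smooth, complete,
connected, noncompact manifold of dimension $n\ge2$.

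\begin{definition}
$M$ has \emph{convex ends of strength $\sigma>0$} if there is a smooth proper
function $\rho:M\to[1,\infty)$ such that for all $k\ge0$
\begin{equation}\label{G1}
|\nabla^k \mathrm{Rm}|\le C_k\rho^{-2-k},\qquad |\nabla^k\rho|\le C_k\rho^{1-k},
\qquad \mathrm{inj}\ge c\rho,
\end{equation}
and such that, outside a compact set,
\begin{equation}\label{G2}
|\nabla\rho|\le1,\qquad \nabla^2(\rho^2)\ge\sigma g.
\end{equation}
\end{definition}

\begin{example}
Let $g_0=ds^2+s^2h$ be a conic metric on an end, and suppose that
$|\nabla_0^kg|\le C_ks^{-k}$ for all $k$. If
$\limsup_{s\to\infty}(|g-g_0|+s|\nabla_0g|)$ is small, we can take $\rho$ to be a
multiple of $s$ and $\sigma$ close to $2$. This covers the short-range and
long-range metrics of \cite{HTW,BM}. It also covers metrics that converge to a
cone arbitrarily slowly, or not at all, and it allows $s^2|\mathrm{Rm}|$ to be
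large at every scale. The ends $ds^2+s^{2a}h$ with $a>1$ are further examples,
with $\sigma=2$.
\end{example}

Let $H=-\Delta_g$. A pair $(q,r)$ is \emph{admissible} if $q,r\ge2$,
$\frac2q+\frac nr=\frac n2$ and $(q,r,n)\ne(2,\infty,2)$. The manifold is
\emph{non-trapping} if no geodesic ray stays in a compact set.

\begin{theorem}[Strichartz estimate]\label{main}
Let $M$ be non-trapping with convex ends of strength $\sigma>0$, and let $(q,r)$
be admissible with $q>2$. Then
\[
\|e^{-itH}f\|_{L^q([0,1];L^r(M))}\le C\|f\|_{L^2(M)}.
\]
If $\sigma>1$, the same estimate holds with $\R$ in place of $[0,1]$.
\end{theorem}

\begin{theorem}[Arbitrary trapping]\label{ext}
Let $M$ have convex ends of strength $\sigma>1$. There is a compact set $K$ such
that for all admissible $(q,r)$ with $q>2$ and all $E<\infty$,
\begin{align*}
\|e^{-itH}f\|_{L^q(\R;L^r(M\setminus K))}&\le C\|f\|_{L^2(M)},\\
\|e^{-itH}1_{[0,E]}(H)f\|_{L^q(\R;L^r(M))}&\le C_E\|f\|_{L^2(M)}.
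\end{align*}
\end{theorem}

For $n=2$ these theorems cover every admissible pair. For $n\ge3$ the one
remaining pair cannot be added.

\begin{theorem}[Failure of the endpoint]\label{counter}
Let $n\ge3$ and $\eps>0$. There is a non-trapping metric $g$ on $\R^n$, with
convex ends of strength $\sigma>1$ and with
\[
|\partial^\alpha g|\le C_\alpha\ang x^{-|\alpha|},\qquad
|g-I|+\ang x|\partial g|\le\eps,
\]
for which $f\mapsto e^{-itH}f$ is unbounded from $L^2$ to
$L^2([0,1];L^{2n/(n-2)})$.
\end{theorem}

We compare these results with earlier work. The argument of \cite{HTW} followed
those of Staffilani--Tataru \cite{ST} and Burq \cite{Bu1} on $\R^n$. On
asymptotically conic manifolds, Mizutani \cite{Mi} then obtained the endpoint, and
Hassell--Zhang \cite{HZ} obtained global estimates for short-range metrics with
$n\ge3$. The closest result to ours is that of Bouclet and Mizutani \cite{BM}. They
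assume convergence to a cone at a power rate, and prove global estimates, including
the endpoint, at low frequency when $n\ge3$, and at high frequency outside a compact
set when the cutoff resolvent grows at most polynomially. They ask whether the latter
estimate survives arbitrary trapping. Theorem \ref{ext} shows that it does for
$q>2$, and also supplies the low frequency estimate for $n=2$. On $\R^n$, Tataru
\cite{Ta} and Marzuola--Metcalfe--Tataru \cite{MMT} allow $C^2$ time-dependent
metrics, but need $|g-I|+|x||\partial g|+|x|^2|\partial^2g|$ to be summable over
dyadic shells. For smooth stationary metrics we remove that condition. Estimates
across a hyperbolic trapped set, as in \cite{BGH,Zh}, are a separate matter which
we do not treat.

The proofs of the non-trapping estimates in \cite{HTW,Mi,HZ,BM,Ta} rest on a
$|t|^{-n/2}$ bound for a suitably localized propagator. Here no such bound is
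available: in the example of Theorem \ref{counter}, an outgoing wave refocuses
in every dyadic shell. We use instead the fact that the path of a geodesic does not
depend on its speed. However the metric focuses a wave transversally, the faster
components outrun the slower ones.

In outline, the proof runs as follows. On each shell $\rho\sim R$ the estimate
follows from local smoothing, as in \cite{ST,Bu1}, and the problem is to sum over
$R$. We separate incoming from outgoing waves, as in \cite{BT,HZ}. A refined
Strichartz estimate, in the spirit of \cite{TVV,BV} and based on Lee's bilinear
theorem \cite{Lee}, reduces the interaction of two shells to that of two wave
packets. Dispersion in the direction of motion shows that shells $R\ll R'$ are almost
orthogonal when $\log R'/\log R$ is close to $1$, and also when it is large. We
prove nothing about the intermediate ratios, and do not need to: the shells can be
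sorted into finitely many classes inside which these ratios never occur. Trapping
and low frequencies are handled together, by hiding the interior behind a potential
barrier and returning to $H$ through an exterior smoothing estimate.

Section \ref{geom} collects the geometry. Section \ref{smooth} proves exterior
smoothing, and Section \ref{barrier} introduces the barrier. Sections \ref{param}
and \ref{orth} prove the Strichartz estimate for the barrier Hamiltonian, with the
refined estimate deferred to the Appendix (\S\ref{app}). Theorems \ref{main} and
\ref{ext} are proved in Section \ref{pf}, Theorem \ref{counter} in Section
\ref{endpt}, and Section \ref{rem} contains remarks.

\section{The geometry of manifolds with convex ends}\label{geom}

We write $\|\cdot\|$ for the $L^2$ norm or operator norm, $\|\cdot\|_\Omega$ for the
norm of $L^2(\Omega)$, and $S_R=\{R\le\rho\le2R\}$. The case $q=\infty$ is trivial,
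so we fix an admissible pair with $2<q<\infty$ and put $Y=L^q(\R;L^r(M))$; note that
$r<\infty$. On $T^*M$ let $p=|\xi|^2$ and $\nu=\ang{\xi,d\rho}$, and for a small
constant $\nu_0>0$ let
\[
\Gamma^\pm=\{\tfrac13\le|\xi|\le3,\ \pm\nu\ge-\nu_0\}.
\]

\begin{lemma}[Geodesics]\label{geod}
There is $\rho_1$ such that on $\{\rho\ge\rho_1\}$ we have \eqref{G2},
$|\nabla\rho|\gtrsim1$, and the following.

(i) A geodesic segment $\gamma$ in this region, of speed $\sim1$, spends time
$O(\ell)$ in any ball of radius $\ell$, and
$\int dt/\rho(\gamma(t))\lesssim1+\log(\max_\gamma\rho/\min_\gamma\rho)$.

(ii) If $(y,\xi)\in\Gamma^+$ and $\rho(y)\ge2\rho_1$, then $\gamma(t)=\exp_y(2t\xi)$
satisfies $\rho(\gamma(t))\ge\rho(y)/2$ and $\rho(\gamma(t))\sim\rho(y)+t$ for $t\ge0$.
\end{lemma}

\begin{proof}
Suppose \eqref{G2} holds on $\{\rho\ge\rho_0\}$. There $(\rho^2)''\sim1$ along
geodesics of speed $\sim1$. A shortest geodesic from $\{\rho\le\rho_0\}$ to a distant
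point $x$ has length $\gtrsim\rho(x)$ and starts with $(\rho^2)'\ge0$. Hence
$|\nabla\rho^2(x)|\gtrsim\rho(x)$.

If $\rho\circ\gamma$ is smallest at $t_*$, then
$\rho(\gamma(t))\sim\rho(\gamma(t_*))+|t-t_*|$. This gives the integral bound, and
shows that $\gamma$ lies in $\{\rho\le R\}$ during a time interval of length $O(R)$.
That settles balls $B(x,\ell)$ with $\ell\ge c\rho(x)$. For smaller balls, the
relevant time interval splits into $O(1)$ pieces of length $c\rho(x)$, and each piece
that meets the ball is minimizing. Finally, (ii) follows from
$\rho^2(\gamma(t))\ge\rho(y)^2-4\nu_0\rho(y)t+ct^2$.
\end{proof}

\begin{lemma}[Hardy and heat kernel bounds]\label{hardy}
For compactly supported Lipschitz $v$ we have $\int|v|/\rho\lesssim\int|\nabla v|$.
For $1\le a\le b\le\infty$ and $t>0$ we have
$\|e^{-tH}\|_{L^a\to L^b}\lesssim t^{-\frac n2(\frac1a-\frac1b)}$.
\end{lemma}

\begin{proof}
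By \eqref{G2}, $\dv(\nabla\rho/|\nabla\rho|)\gtrsim1/\rho$ on $\{\rho\ge\rho_1\}$.
Multiply by $|v|$ and integrate by parts over this region; the boundary term has the
favorable sign. The Poincar\'e inequality on a large connected domain handles the rest of
$M$. Summing the local Sobolev inequalities on balls $B(x,c\rho(x))$ now gives
$\|v\|_{L^{n/(n-1)}}\lesssim\|\nabla v\|_{L^1}$, and this implies the heat kernel bound
\cite[Ch.~2]{Da}.
\end{proof}

Since a bounded potential $V\ge0$ decreases the heat kernel, we also get
\begin{equation}\label{sob}
\|v\|_{L^r}\lesssim\|(1+H+V)^nv\|.
\end{equation}

\subsection*{Rescaling to unit frequency}
To study frequency $\lambda>0$ we replace $(g,\rho)$ by $(\lambda^2g,\lambda\rho)$ and
rescale time. The Strichartz estimate, the constants in \eqref{G1} and \eqref{G2}, and
both lemmas are invariant, with $\rho_1$ replaced by $\lambda\rho_1$. \emph{Sections
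\ref{smooth}--\ref{orth} use these units, and constants are independent of $\lambda$
unless indicated.} Put $\Lambda=\max(1,\lambda)$.

By \eqref{G1}, the balls $B(x,c\rho(x))$, dilated to unit size, have metrics in a
bounded subset of $C^\infty$. On such a ball $H$ is a semiclassical operator with
$h=1/\rho(x)$. We use the standard calculus \cite{Zw} in these charts, on
half-densities, with kernels supported in the charts. We patch with a partition of
unity of bounded overlap.

\section{Local smoothing outside a compact set}\label{smooth}

We consider two cases, $\lambda_0$ being a large constant:
\[
\text{(I) } \sigma>1,\ \lambda \text{ arbitrary};\qquad
\text{(II) } M \text{ non-trapping},\ \lambda\ge\lambda_0.
\]

\begin{proposition}[Local smoothing]\label{ls}
There is $C_0$ such that in both cases, if $u=e^{-itH}f$ and $f$ has spectrum in
$[\frac12,2]$, then
\begin{equation}\label{ls1}
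\|u\|_{L^2(\R\times S_R)}\lesssim R^{1/2}\|f\|\qquad(R\ge C_0\Lambda).
\end{equation}
In case (II), and in case (I) for bounded $\lambda$, we also have
\begin{equation}\label{ls2}
\|u\|_{L^2(\R\times\{\rho\le C_0\Lambda\})}\lesssim\Lambda^{1/2}\|f\|.
\end{equation}
\end{proposition}

High frequency exterior estimates of this kind go back to Burq \cite{Bu2} and
Cardoso--Vodev \cite{CV}, and convexity conditions like \eqref{G2} were used by
Ito--Skibsted \cite{IS} to exclude embedded eigenvalues. We need a version without
decay assumptions that is uniform as $\lambda\to0$.

By Kato's criterion \cite[Theorem XIII.25]{RS}, a bound
$\|1_\Omega1_I(H)\|^2\le A|I|$ for all short intervals $I$ gives
$\|u\|^2_{L^2(\R\times\Omega)}\lesssim A\|f\|^2$. So let $E\in[\frac12,2]$, and let $v$
be a unit vector with spectrum in $[E-\eps,E+\eps]$, where $\eps$ is small depending on
$\lambda$.

\begin{lemma}[Positive commutator]\label{comm}
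For $R\ge C\Lambda$,
$\ R^{-1}\|v\|_{S_R}^2\lesssim\eps+\|\rho^{-1}v\|^2_{\{\rho\ge R/4\}}$.
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty((\frac14,4))$ be real and equal to $1$ near $[\frac12,2]$. We have
$\{p,\rho\}=2\nu$ and $\{p,\nu\}=(\nabla^2\rho^2(\xi,\xi)-2\nu^2)/\rho$. The latter is
$\gtrsim1/\rho$ on $\supp\beta(p)$ when $|\nu|\le\nu_0$.

Let $F$ be odd and nondecreasing, with $F'>0$ exactly on $(-\nu_0,\nu_0)$. Let $\chi$
increase from $0$ to $1$, with $\chi'>0$ exactly on $(\frac12,3)$. Let
$\chi_1\in C_c^\infty((\frac12,3))$ equal $1$ on $[1,2]$. Then
$a=\chi(\rho/R)F(\nu)\beta(p)^2$ satisfies
\[
\{p,a\}=\beta^2\big(2R^{-1}\chi'\nu F(\nu)+\chi F'(\nu)\{p,\nu\}\big)
\ge cR^{-1}\chi_1(\rho/R)^2\beta^2.
\]
Let $G$ be a self-adjoint quantization of $a$. The sharp G\aa rding inequality, applied in
each chart, gives
\[
cR^{-1}\|\Op(\chi_1\beta)v\|^2\le\ang{i[H,G]v,v}+C\|\rho^{-1}v\|^2_{\{\rho\ge R/4\}}.
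\]
The commutator term is $O(\eps)$, since $G$ is bounded and $\|(H-E)v\|\le\eps$. As $H-E$
is elliptic on $\supp(1-\beta)$, we also have
$\|\chi_1v-\Op(\chi_1\beta)v\|\lesssim\eps+\|\rho^{-1}v\|_{\{\rho\ge R/4\}}$.
\end{proof}

\begin{lemma}[Unique continuation]\label{uc}
If $\sigma>1$, there is $C_1$ such that for $R\ge C_1\Lambda$
\[
\|v\|_{\{C_1\Lambda\le\rho\le R\}}+e^{-C\Lambda}\|v\|_{\{\rho\le R\}}
\lesssim\|v\|_{\{R\le\rho\le4R\}}+C_{R,\lambda}\eps.
\]
\end{lemma}

\begin{proof}
Let $\rho_*=\max(c_*,\lambda\rho_1)$, with $c_*$ a small constant. For $\tilde v$
supported in $\{\rho\le5\rho_*\}$ we claim
$\|\tilde v\|\lesssim e^{C\rho_*}\|(H-E)\tilde v\|$. If $\rho_*=c_*$, Lemma \ref{hardy}
applied to $|\tilde v|^2$ gives $\|\tilde v\|\lesssim c_*\|\nabla\tilde v\|$, so $H-E$ is
coercive. Otherwise $\lambda\gtrsim1$, and in the original units the support lies in a
fixed compact set. The claim is then the standard Carleman bound
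$\|\tilde v\|\lesssim e^{C/h}\|(h^2H-E)\tilde v\|$ with $h=1/\lambda$, for a weight
without critical points on that set \cite[\S7.2]{Zw}. Cutting off $v$ and using the
Caccioppoli inequality, we obtain
\begin{equation}\label{int}
\|v\|_{\{\rho\le3\rho_*\}}\lesssim e^{C\rho_*}\big(\|v\|_{\{3\rho_*\le\rho\le6\rho_*\}}+\eps\big).
\end{equation}

Next we prove a Carleman estimate on $\{\rho>\rho_*\}$. Let $\tau$ be large. Let
$\varphi(\rho)$ vanish near infinity and have derivative
$\mu=\tau\,\theta(\tau^{-3}\log(\rho/\rho_*))$, where $\theta\ge0$ equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. Put
\[
\phi=\rho^2,\qquad X=\nabla\phi,\qquad A=-i(X+\tfrac12\dv X),\qquad \kappa=\mu/(2\rho).
\]
Then $\nabla\varphi=\kappa X$, and
\[
P:=e^\varphi(H-E)e^{-\varphi}=H-E-|\nabla\varphi|^2+i(\kappa A+A\kappa).
\]
For $\tilde v\in C_c^\infty(\{\rho>\rho_*\})$, integration by parts gives
\begin{equation}\label{vir}
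\ang{i[H,A]\tilde v,\tilde v}=2\int\nabla^2\phi(\nabla\tilde v,\overline{\nabla\tilde v})
-\frac12\int(\Delta^2\phi)|\tilde v|^2,
\end{equation}
\[
2\operatorname{Im}\ang{P\tilde v,A\tilde v}=\ang{i[H,A]\tilde v,\tilde v}
+4\int\kappa|A\tilde v|^2+\int\big(X|\nabla\varphi|^2-X^2\kappa\big)|\tilde v|^2.
\]
Moreover, by \eqref{G2},
\begin{align*}
X|\nabla\varphi|^2&=2\kappa^2\nabla^2\phi(X,X)-4|\nabla\rho|^2|\nabla\varphi|^2
+2\rho(\mu^2)'|\nabla\rho|^4\\
&\ge(2\sigma-4)|\nabla\varphi|^2-C/\tau .
\end{align*}
Subtracting $(\sigma+1)\operatorname{Re}\ang{P\tilde v,\tilde v}$, we find that
$2\operatorname{Im}\ang{P\tilde v,A\tilde v}-(\sigma+1)\operatorname{Re}\ang{P\tilde v,\tilde v}$
is at least
\[
(\sigma-1)\|\nabla\tilde v\|^2+\int\Big((\sigma+1)E+3(\sigma-1)|\nabla\varphi|^2
-C\big(\tau^{-1}+\tau\rho^{-1}+\rho^{-2}\big)\Big)|\tilde v|^2.
\]
At each point either $\mu=\tau$ and $\rho\ge c_*$, or $\rho\ge c_*e^{\tau^3}$. So for large
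$\tau$ the bracket is $\gtrsim1$. Since $|A\tilde v|\lesssim\rho(|\nabla\tilde v|+|\tilde v|)$,
we conclude that $\|\tilde v\|\lesssim\|\rho P\tilde v\|$, uniformly in large $\tau$.

Apply this to $e^\varphi\chi v$, where $\chi=1$ on $\{2\rho_*\le\rho\le2R\}$ and $\chi$ is
supported in $\{\rho_*<\rho<3R\}$. If $\varphi=0$ for $\rho\ge R$, this gives
\[
\|e^\varphi v\|_{\{2\rho_*\le\rho\le2R\}}\lesssim e^{\varphi(2\rho_*)}\|v\|_{\{\rho\le3\rho_*\}}
+\|v\|_{\{R\le\rho\le4R\}}+R\eps.
\]
We have $\varphi(3\rho_*)-\varphi(2\rho_*)=\tau\rho_*$. Hence for a large fixed $\tau$,
\eqref{int} lets us absorb the first term on the right. Finally $\varphi=0$ for
$\rho\ge C_1\Lambda$ and $\varphi\ge-C\Lambda$. With \eqref{int} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ls}]
Let $R_*=C_0\Lambda$ and $m=\sup_{R\ge R_*}R^{-1}\|v\|_{S_R}^2<\infty$. In case (I), with
$C_0\ge4C_1$, Lemma \ref{uc} gives
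\begin{equation}\label{inner}
\|v\|^2_{\{R_*/4\le\rho\le R_*\}}\lesssim R_*m+C_{R_*,\lambda}\eps^2 .
\end{equation}
In case (II), fix $C_0$. Every geodesic from $\{\rho\le R_*\}$ reaches $\{\rho=2R_*\}$ within
time $O(\lambda)$. Semiclassical propagation of singularities and ellipticity
\cite[Appendix E]{DZ} then bound $\|v\|_{\{\rho\le R_*\}}$ by
$C\|v\|_{\{R_*\le\rho\le4R_*\}}+C_\lambda\eps$, once $\lambda$ is large enough to absorb the
$O(\lambda^{-\infty})$ remainder. So \eqref{inner} holds here too.

Lemma \ref{comm} now yields $m\lesssim\eps+m/R_*+C_{R_*,\lambda}\eps^2$. Take $C_0$ large in
case (I), and $\lambda_0$ large in case (II). Then $m\lesssim\eps$, which is \eqref{ls1}. The
bounds on $\|v\|_{\{\rho\le R_*\}}$ just given, and in Lemma \ref{uc}, yield \eqref{ls2}.
\end{proof}

\section{The barrier Hamiltonian}\label{barrier}

Let $V$ be smooth, with $V=20$ on $(-\infty,3]$, $V'<0$ on $(3,5)$ and $V=0$ on $[5,\infty)$.
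Let $R_0=C\Lambda$ with $C\ge C_0$ large, and set
\[
\tH=H+V(\rho/R_0),\qquad U(t)=e^{-it\tH}.
\]
We write $\beta$ for $\beta(\tH)$, where $\beta\in C_c^\infty((\frac14,4))$ is real. Nothing
about trapping is assumed in Sections \ref{barrier}--\ref{orth}, and any $\sigma>0$ is allowed.

\begin{proposition}[Local decay]
For $R\ge R_0$,
\begin{equation}\label{decay}
\|1_{\rho\le R}\,U(t)\beta\,1_{\rho\le R}\|\lesssim\ang{t/R}^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Define $A$ as before, but from $\phi=\chi(\rho/R_0)\rho^2$, where $\chi=0$ on $(-\infty,1]$ and
$\chi=1$ on $[2,\infty)$. The iterated commutators of $\tH$ with $A$ are second order operators
with bounded coefficients supported in $\{\rho\ge R_0\}$. So they are $\tH$-bounded, and
the iterated commutators of $A$ with $C_c^\infty$ functions of $\tH$ are bounded, uniformly in
$\lambda$.

Let $\chi_0(\rho/R_0)$ equal $1$ where $V\ge15$ and be supported where $V\ge10$. Where $V\le15$
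we have $-XV\ge c(V-\frac18)$. Hence \eqref{vir} gives
\[
\ang{i[\tH,A]v,v}\ge c\ang{(\tH-\tfrac18)v,v}-C\big(\|\chi_0v\|^2+\|\chi_0\nabla v\|^2
+R_0^{-2}\|v\|^2\big).
\]
Let $\Pi=1_{[1/4,4]}(\tH)$. From $\tH\chi_0\Pi=\chi_0\tH\Pi+[H,\chi_0]\Pi$ we get
\[
10\|\chi_0\Pi\|\le\|\tH\chi_0\Pi\|\le4\|\chi_0\Pi\|+C/R_0 .
\]
Thus $\chi_0\Pi$ and $\chi_0\nabla\Pi$ are $O(1/R_0)$, and the Mourre estimate
$\Pi\,i[\tH,A]\,\Pi\ge2\vartheta\Pi$ holds for some constant $\vartheta>0$.

Under these hypotheses the minimal velocity theorem of Hunziker, Sigal and Soffer
\cite[Theorem 1.1]{HSS} states that
$\|1_{A\le a+\vartheta t}U(t)\beta1_{A\ge a}\|\lesssim t^{-2}$ for $t>0$, uniformly in $a\in\R$.
It is uniform in $\lambda$ too, as one sees by applying it to a direct sum. Choose $\beta_1$ with
$\beta_1\beta=\beta$. Commuting $A$ to the left gives $\|1_{\rho\le R}\beta_1A^2\|\lesssim R^2$, so
\[
\|1_{\rho\le R}\,\beta_11_{|A|\ge\vartheta t/2}\|\lesssim(R/t)^2 .
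\]
Taking $a=-\vartheta t/2$ proves \eqref{decay} for $t>0$. For $t<0$ take adjoints.
\end{proof}

By $TT^*$ and Schur's test, and by Fourier inversion, \eqref{decay} implies for $R\ge R_0$,
fixed $\eps_0>0$, and all $t_0,E\in\R$ and $\delta>0$,
\begin{gather}
\sum_{k\in\mathbf Z}\|U(t_0+k\eps_0R)\beta f\|^2_{\{\rho\le4R\}}\lesssim\|f\|^2,\qquad
\|U(t)\beta f\|_{L^2(\R\times\{\rho\le4R\})}\lesssim R^{1/2}\|f\|,\label{samp}\\
\|1_{|\tH-E|\le\delta}\,\beta\,1_{\rho\le4R}\|\lesssim(\delta R)^{1/2}.\label{dens}
\end{gather}
The next two sections prove the following.

\begin{theorem}[Strichartz estimate with a barrier]\label{core}
$\|1_{\rho\ge100R_0}U(t)\beta f\|_Y\lesssim\|f\|$.
\end{theorem}

\section{Construction of the parametrix}\label{param}

Let $R\in100R_0\cdot2^{\mathbf N}$, with $0\in\mathbf N$. A quantity is \emph{negligible} if it
is $O(R^{-N})$ for every $N$. Fix a small $\eps_0$. Take a partition of unity $\{\chi_B\}$ on
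$\{R/2\le\rho\le3R\}$, subordinate to boundedly overlapping balls $B$ of radius $\eps_0R$, and
cutoffs $\tilde\chi_B$ to $3B$ that equal $1$ on $2B$. Divide $\R$ into intervals
$I=[t_I,t_I+\eps_0R)$.

In normal coordinates at the center of $B$, the short-time WKB construction
(\cite[\S2]{BGT}, \cite[\S10.2]{Zw}) gives, for $|t|\le\eps_0R$ and up to negligible smoothing
errors,
\begin{equation}\label{wkb}
U(t)\beta\chi_Bv=W_B(t)\widehat{\tilde\chi_Bv},\qquad
W_B(t)k(x)=\int e^{i\Phi(t,x,\xi)}a(t,x,\xi)k(\xi)\,d\xi .
\end{equation}
Here $\partial_t\Phi+p(x,\partial_x\Phi)=0$ and $\Phi(0,x,\xi)=x\cdot\xi$. After $(t,x)$ and
$\Phi$ are divided by $\eps_0R$, the phase is $O(\eps_0)$-close to $x\cdot\xi-t|\xi|^2$ in each
$C^k$ norm, and $a$ is bounded in $C^\infty$. On $\supp a$ we have $|x|\lesssim\eps_0R$,
$\frac12\le|\xi|\le2$ and $\partial_\xi\Phi\in B$. Split $a=a^++a^-$, so that
$(x,\partial_x\Phi)$ stays a fixed distance inside $\Gamma^\pm$ on $\supp a^\pm$. Let $W_B^\pm$ be
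the corresponding operators, and define
\[
T_R^\pm f(t)=1_{S_R}\sum_{I,B}1_I(t)\,W_B^\pm(t-t_I)k_{I,B},\qquad
k_{I,B}=\big(\tilde\chi_BU(t_I)\beta f\big)^\wedge .
\]
By \eqref{samp}, $\sum_{I,B}\|k_{I,B}\|^2\lesssim\|f\|^2$.

\begin{lemma}[One shell]\label{shell}
We have $\|T_R^\pm f\|_Y\lesssim\|f\|$ and
\[
\|1_{S_R}U(t)\beta^2f-T_R^+f-T_R^-f\|_Y\lesssim R^{-1}\|f\|.
\]
\end{lemma}

\begin{proof}
The operators $W_B^\pm(t)$ are bounded on $L^2$. By stationary phase, the kernel of
$W_B^\pm(t)W_B^\pm(s)^*$ is $O(|t-s|^{-n/2})$. So they obey all the Strichartz estimates
\cite{KT}. The terms of $T_R^\pm f$ have boundedly overlapping supports, so their norms in $Y$ add
in $\ell^{\min(q,r)}\supset\ell^2$. This proves the first bound.

By finite propagation speed for $\cos(s\sqrt{\tH})$, the operator $U(t)\beta$ with
$|t|\le\eps_0R$ is the sum of an operator with kernel supported in $d(x,y)\le C\eps_0R$ and a
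function of $\tH$ that is negligible from $L^2$ to $L^r$. The errors in \eqref{wkb} may therefore be
summed over $B$, and the difference in the lemma is negligible in $L^\infty_tL^r_x$. It is
$O(R^{1/2}\|f\|)$ in $L^2_tL^r_x$, by \eqref{samp} and local Sobolev embedding. Since $q>2$,
interpolation finishes the proof.
\end{proof}

\begin{definition}\label{packet}
A \emph{packet} of sign $\pm$, scale $R$, width $w\in[1,R^{1/2}]$ and center
$(y,\eta)\in\Gamma^\pm$ is a function supported in one of the charts above, within
$\{R/4\le\rho\le4R\}$, of the form
\[
\psi(x)=w^{-n/2}e^{i\eta\cdot(x-y)}\Theta\big((x-y)/w\big).
\]
Here $R/4\le\rho(y)\le 4R$, and $\Theta$ lies in a fixed bounded set of Schwartz functions. We also
require $\hat\psi$ to be negligible outside the points of $\Gamma^\pm\cap T_y^*M$ at a fixed
distance from its boundary.

A \emph{test vector} of that sign, scale and width is a vector $\Psi=U(-s)\beta\phi$ such that
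\begin{equation}\label{test}
\supp\phi\subset\{\rho\le4R\},\qquad\|\phi\|\le C,\qquad\|\Psi-U(-t)\psi\|\le C/R
\end{equation}
for some such packet $\psi$ and some $t$ with $|t-s|\le R$.
\end{definition}

\begin{proposition}[Refined Strichartz estimate]\label{refined}
There is $\theta>0$ such that for every $\eps>0$
\[
\|T_R^\pm f\|_Y\lesssim_\eps\|f\|^{1-\theta}
\Big(\sup_\Psi\,(R/w^2)^\eps\,|\ang{f,\Psi}|\Big)^\theta ,
\]
where $\Psi$ ranges over test vectors of sign $\pm$ and scale $R$, and $w$ is the width of $\Psi$.
\end{proposition}

The proof is given in \S\ref{app}.

\section{Almost orthogonality of dyadic shells}\label{orth}

\begin{lemma}[Propagation of packets]\label{prop}
There is $\alpha\in(0,\frac1{200})$ with the following property. Let $\psi$ be a packet of scale
$R$, width $w\ge R^{1/3}$ and center $(y,\eta)$, and let $\gamma(t)=\exp_y(2t\eta)$. Suppose that
$0\le t\le R^{1+2\alpha}$ and that $\rho\circ\gamma\ge\max(R^{1-\alpha},10R_0)$ on $[0,t]$. Then
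$U(t)\psi$ is negligible in $L^2$ outside the ball $B(\gamma(t),R^{1.01}/w)$. So are its
derivatives, on $\{\rho\ge R_0\}$.
\end{lemma}

\begin{proof}
Divide $[0,t]$ into steps of length $\eps_0\rho(\gamma(t_i))$. By Lemma \ref{geod} there are
$O(1+\alpha\log R)$ steps. At step $i$ use the semiclassical chart at $\gamma(t_i)$, with
$h_i=1/\rho(\gamma(t_i))\le R^{\alpha-1}$. The potential vanishes there.

Since $w^2\le R$, the packet is initially microlocalized, up to a negligible error, in a phase space
ball of radius $\delta_0=R^{2\alpha}/w$ about its center. As $\delta_0\ge h_i^{1/2-\alpha}$, cutoffs
to balls of radius at least $\delta_0$ belong to the class $S_{1/2-\alpha}$, in which Egorov's theorem
holds. Thus microlocalization within $\delta_i$ of the trajectory at time $t_i$ gives
microlocalization within $\delta_{i+1}=C\delta_i$ at time $t_{i+1}$. Here $C$ depends only on the
Lipschitz constants of one step of the flow and of the change of chart. Each step multiplies the
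earlier errors by at most a constant, so they remain negligible.

The final radius in $M$ is $O(R^{1+C'\alpha}/w)$ with $C'$ independent of $\alpha$, and we take
$\alpha$ small. For the derivatives, interpolate with $\|\tH^kU(t)\psi\|\lesssim_k1$.
\end{proof}

For packets of sign $+$, the condition on $\gamma$ holds by Lemma \ref{geod}(ii). The next lemma is
the source of the gain between shells.

\begin{lemma}[Longitudinal dispersion]\label{long}
Let $\psi$ be a packet of sign $+$, scale $R$ and width $w\ge R^{1/3}$. Let $\psi'$ be any packet, of
width $w'$. Then for $0<t\le R^{1+2\alpha}$
\[
|\ang{U(t)\psi,\psi'}|^2\lesssim ww'/t+R^{0.02}w'/w^2 .
\]
\end{lemma}

\begin{proof}
Use Fermi coordinates $(s,z)\in\R\times\R^{n-1}$ along $\gamma$, with $s=0$ at $y$. At time $t$ they
are valid on $B(\gamma(t),c\varrho)$, where $\varrho=\rho(\gamma(t))\sim R+t$. Let $v(t)$ be
$U(t)\psi$ smoothly cut off to this ball, regarded as a function on $\R^n$. By Lemma \ref{prop},
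$(i\partial_t-H)v$ is negligible with its derivatives.

In these coordinates $H=D_jG^{jk}D_k+V_0$, where
\[
|\partial_s^k(G-I)|\lesssim|z|^2\varrho^{-2-k},\qquad|\partial^kG|\lesssim\varrho^{-k},\qquad
|\partial^kV_0|\lesssim\varrho^{-2-k}.
\]
The operator $J=s-2tD_s$ commutes with $i\partial_t+\Delta_{\R^n}$. Hence $[i\partial_t-H,J]$ is a
second order operator with coefficients $O(|z|^2\varrho^{-2}+\varrho^{-1})$. On the ball of Lemma
\ref{prop} this is $O(R^{0.02}/w^2)$. Since $\|v\|_{H^2}\lesssim1$ and $\|Jv(0)\|\lesssim w$, the energy
inequality gives
\[
\|Jv(t)\|\lesssim w+tR^{0.02}/w^2 .
\]
Now $J=-2t\,e^{is^2/4t}D_se^{-is^2/4t}$, so Sobolev's inequality in the variable $s$ gives
\[
\sup_s\|v(t,s,\cdot)\|_{L^2_z}^2\le t^{-1}\|v\|\,\|Jv\|\lesssim w/t+R^{0.02}/w^2 .
\]
Finally $\int\|\psi'(s,\cdot)\|_{L^2_z}\,ds\lesssim(w')^{1/2}$ over the chart, because
$|\psi'|\lesssim(w')^{-n/2}\ang{d(\cdot,y')/w'}^{-N}$, where $y'$ is the base point of $\psi'$.
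\end{proof}

Narrow packets are treated by splitting them into wide ones. Let $\psi$ be a packet of scale $R$ and
center $(y,\eta)$. Let $\omega(\xi)=R^{n/2}\omega_0(R^{1/2}\xi)$, where $\omega_0\in C_c^\infty$ is
nonnegative with integral $1$. For $\zeta\in\Gamma^\pm\cap T_y^*M$, let $\psi_\zeta$ be the inverse
Fourier transform of $\omega(\cdot-\zeta)\hat\psi$, multiplied by a cutoff to the chart that equals $1$ on
$\supp\psi$. It is an $O(R^n)$ multiple of a packet of width $R^{1/2}$ and center $(y,\zeta)$. So Lemma
\ref{prop} keeps $U(t)\psi_\zeta$ within distance $R^{0.51}$ of $\gamma_\zeta(t)=\exp_y(2t\zeta)$.

Put $\psi_Z=\int_Z\psi_\zeta\,d\zeta$. When $Z$ is all of $\Gamma^\pm\cap T^*_yM$, this differs negligibly
from $\psi$. \emph{If $Z$ meets every ray from the origin in a set of length at most $\ell$}, then polar
coordinates give
\begin{equation}\label{ray}
\|\psi_Z\|^2\lesssim\int(1_Z*\omega)|\hat\psi|^2
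\lesssim\int_Zw^n\ang{w(\zeta-\eta)}^{-N}d\zeta\lesssim w\ell .
\end{equation}

\begin{proposition}[Two test vectors]\label{two}
There are $L,c>0$ such that the following holds. Let $\Psi,\Psi'$ be test vectors of the same sign, with
scales $R,R'$ and widths $w,w'$. Suppose that
\begin{equation}\label{regimes}
LR\le R'\le R^{1+\alpha}\qquad\text{or}\qquad R\le(R')^{\alpha/4}.
\end{equation}
Then $|\ang{\Psi,\Psi'}|\lesssim(ww'/R')^c$.
\end{proposition}

\begin{proof}
By complex conjugation we may take the sign to be $+$. We use the notation of \eqref{test}, with primes for
$\Psi'$. Since $w,w'\ge1$, a bound by any negative power of $R'$ suffices.

\emph{Case 1: $LR\le R'\le R^{1+\alpha}$.} Put $\tau=t'-t$. If $|\tau|\ge R^{1+2\alpha}$, then
\eqref{decay} gives the bound $R^{-2\alpha}$. Otherwise write
$\ang{\Psi,\Psi'}=\ang{U(\tau)\psi,\psi'}+O(1/R)$.

If $\tau\le0$, the pieces $U(-\tau)\psi'_\zeta$ stay in $\{\rho\ge R'/10\}$, away from $\supp\psi$. If
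$0\le\tau\le cR'$, the pieces $U(\tau)\psi_\zeta$ stay in $\{\rho\le R'/10\}$, away from $\supp\psi'$. In both
situations the pairing is negligible. So let $\tau\ge cR'$.

If $w\ge R^{1/3}$, then $w'\le R^{(1+\alpha)/2}$ and Lemma \ref{long} give
\[
|\ang{U(\tau)\psi,\psi'}|^2\lesssim ww'/R'+R^{-1/8}.
\]
If $w<R^{1/3}$, note that $\psi'$ is negligible outside $B(y',R^{0.51})$. So only the set
$Z=\{\zeta:d(\gamma_\zeta(\tau),y')\le2R^{0.51}\}$ contributes. As $\zeta$ moves along a ray,
$\gamma_\zeta(\tau)$ moves along a single geodesic at speed $2\tau$. By Lemma \ref{geod}(i), \eqref{ray} applies
with $\ell\lesssim R^{0.51}/\tau$. Hence $\|\psi_Z\|^2\lesssim R^{1/3-0.49}$.

\emph{Case 2: $R\le(R')^{\alpha/4}$.} Here ``negligible'' refers to $R'$. Put $\tau=s-t'$. If
$|\tau|\ge(R')^{1+\alpha}$, use \eqref{decay}. Otherwise write
$\ang{\Psi',\Psi}=\ang{U(\tau)\psi',\beta\phi}+O(1/R')$.

Suppose first that $w'\ge(R')^{\alpha/2}$. With $E=|\eta'|^2$ we have $\|(\tH-E)\psi'\|\lesssim1/w'$. Split the
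spectrum at $|\tH-E|=\delta=(R')^{-3\alpha/8}$. By \eqref{dens}, the pairing is
\[
O\big((\delta R)^{1/2}+(\delta w')^{-1}\big)=O\big((R')^{-\alpha/16}\big).
\]

Now suppose that $w'<(R')^{\alpha/2}$. The sign of $\psi'$ will play no role, so we may assume $\tau\ge0$. Put
$R_2=(R')^{1-\alpha}\ge10R_0$. Let $t(\zeta)\in(0,\infty]$ be the first time at which $\gamma_\zeta$, started at
$y'$, reaches $\{\rho=R_2\}$. Then $t(\zeta)\gtrsim R'$, and $t(\zeta)$ is homogeneous of degree $-1$. For integers
$0\le m\le\tau/R_2$ put
\[
Z_m=\{\zeta:\ mR_2\le t(\zeta)<(m+1)R_2\}.
\]
By homogeneity, $Z_m$ meets each ray in length $O(R_2/R')$. So \eqref{ray} gives
$\|\psi'_{Z_m}\|^2\lesssim(R')^{-\alpha/2}$. By Lemma \ref{prop}, $U(mR_2)\psi'_{Z_m}$ is negligible outside
$\{\rho\le CR_2\}$. Thus \eqref{decay} gives
\[
\sum_m|\ang{U(\tau)\psi'_{Z_m},\beta\phi}|\lesssim\sum_m\ang{\tau/R_2-m}^{-2}(R')^{-\alpha/4}
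\lesssim(R')^{-\alpha/4},
\]
up to a negligible error. The remaining $\zeta$ have $t(\zeta)>\tau$, so their contribution to $U(\tau)\psi'$ is
negligible on $\{\rho\le R_2/2\}$. On the complement of that set, $\beta\phi$ is negligible by finite propagation
speed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Fix a sign and drop it from the notation. Suppose \eqref{regimes} holds. Apply Proposition \ref{refined} to
$f=T_{R'}^*F$, and then again to $T_{R'}\Psi$, using
$|\ang{T_{R'}^*F,\Psi}|\le\|F\|_{Y'}\|T_{R'}\Psi\|_Y$. With Proposition \ref{two} this gives
\[
\|T_RT_{R'}^*\|_{Y'\to Y}\lesssim\sup_{w,w'}
\Big[\Big(\frac R{w^2}\Big)^{\eps}\Big(\frac{R'}{(w')^2}\Big)^{\eps\theta}
\Big(\frac{ww'}{R'}\Big)^{c\theta}\Big]^\theta .
\]
We have $(R'/ww')^2=(R/w^2)(R'/(w')^2)(R'/R)$, and each factor is at least $1$. Taking $\eps=c\theta/2$, we get
\begin{equation}\label{off}
\|T_RT_{R'}^*\|_{Y'\to Y}\lesssim(R/R')^{c\theta^2/2}.
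\end{equation}
By Lemma \ref{shell}, this also holds when $R\le R'\le LR$.

Group the scales into blocks $(1+\alpha)^m\le\log R<(1+\alpha)^{m+1}$. Sort the blocks by the residue of $m$ modulo
an integer $m_0$ with $(1+\alpha)^{m_0-1}\ge4/\alpha$. Two scales $R\le R'$ in the same block satisfy
$R'\le R^{1+\alpha}$. Two scales in different blocks of the same residue satisfy $R\le(R')^{\alpha/4}$. So \eqref{off}
holds for \emph{all} pairs within a residue class.

Schur's test gives $\|\sum T_R^*F_R\|^2\lesssim\sum\|F_R\|_{Y'}^2$ on each of the $m_0$ classes. By duality,
$\sum_R\|T_Rf\|_Y^2\lesssim\|f\|^2$. Since $q,r\ge2$, Lemma \ref{shell} now proves the theorem with $\beta^2$ in place
of $\beta$. As $\beta$ was arbitrary, this suffices.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ext}}\label{pf}

We stay at unit frequency at first. Let $u=e^{-itH}f$, where $f$ has spectrum in $[\frac12,2]$, and assume (I) or
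(II). Proposition \ref{ls} applies to each $H^ku$ as well.

\subsection*{The exterior region}
Let $\chi(\rho/R_0)$ vanish for $\rho\le10R_0$ and equal $1$ for $\rho\ge20R_0$. Then
$(i\partial_t-\tH)\chi u=F:=-[H,\chi]u$. By \eqref{ls1} and elliptic regularity,
\[
\|(1+\tH)^nF\|_{L^2_{t,x}}\lesssim R_0^{-1/2}\|f\|.
\]
Choose $\beta=1$ near $[\frac12,2]$. Duhamel's formula reads
\[
\beta^2\chi u(t)=U(t)\beta^2\chi f-i\int_0^tU(t-s)\beta^2F(s)\,ds .
\]
The dual of \eqref{samp} gives $\|\int_\R U(-s)\beta F(s)\,ds\|\lesssim R_0^{1/2}\|F\|_{L^2_{t,x}}$ for any $F$
supported in $\{\rho\le20R_0\}$. Theorem \ref{core} and the Christ--Kiselev lemma \cite{CK}, which applies since $q>2$,
therefore bound $1_{\rho\ge100R_0}\beta^2\chi u$ in $Y$ by $C\|f\|$.

For $(1-\beta^2)\chi u$, observe that $i\partial_t$ has spectrum in $[\frac12,2]$ on $\chi u$. So $i\partial_t-\tH$ is
boundedly invertible on this term, and $(1+\tH)^n(1-\beta^2)\chi u$ is $O(\|f\|)$ in $L^2_{t,x}$. It is also $O(\|f\|)$ in
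$L^\infty_tL^2_x$, hence in $L^q_tL^2_x$. By \eqref{sob} we conclude that
\begin{equation}\label{extl}
\|1_{\rho\ge100R_0}u\|_Y\lesssim\|f\|.
\end{equation}

\subsection*{The interior region}
We claim that $\|1_{\rho\le100R_0}u\|_Y\lesssim\|f\|$ whenever \eqref{ls2} holds.

If $\lambda$ is bounded, then $R_0\sim1$. Let $\chi$ be a cutoff to $\{\rho\le200R_0\}$ that equals $1$ on
$\{\rho\le100R_0\}$. Then $(1+H)^n\chi u$ is $O(\|f\|)$ in $L^2_{t,x}\cap L^\infty_tL^2_x$, and \eqref{sob} applies.

In case (II), $\rho\sim\lambda$ throughout the region, so all of it is semiclassical. The proof of Lemma \ref{shell}, with $H$ in
place of $\tH$, gives
\[
\|1_{\rho\le100R_0}u\|_Y^2\lesssim\sum_I\|u(t_I)\|^2_{\{\rho\le200R_0\}}+\|f\|^2,\qquad|I|\sim\lambda .
\]
Average over translates of the intervals and use Proposition \ref{ls}. This is the argument of \cite{ST,Bu1}.

\subsection*{Summing the frequencies}
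Return to the original units. Write $f=\sum f_\lambda$ over $\lambda^2\in2^{\mathbf Z}$, where $f_\lambda$ has spectrum in
$[\lambda^2/2,2\lambda^2]$ and $\sum\|f_\lambda\|^2\lesssim\|f\|^2$. By density we may take the sum to be finite. Put
$u_\lambda=e^{-itH}f_\lambda$.

The Ricci curvature is bounded, so $e^{-sH}$ is a symmetric Markov semigroup, and $\ker H=0$. Stein's Littlewood--Paley theory
\cite{St} gives $\|(sH)^ke^{-sH}\|_{L^r\to L^r}\lesssim_k1$ and, by Minkowski's inequality,
\[
\|v\|_Y^2\lesssim\int_0^\infty\|sHe^{-sH}v\|_Y^2\,\frac{ds}s .
\]
Suppose that functions $z_\lambda$ satisfy
\begin{equation}\label{z}
\lambda^2\|z_\lambda\|_Y+\lambda^{-2}\|H^2z_\lambda\|_Y\lesssim\|f_\lambda\|.
\end{equation}
Then $\|sHe^{-sH}Hz_\lambda\|_Y\lesssim\min(s\lambda^2,(s\lambda^2)^{-1})\|f_\lambda\|$. Schur's test gives
$\|\sum Hz_\lambda\|_Y\lesssim\|f\|$.

For those $\lambda$ at which we have the estimate on all of $M$, take $z_\lambda=H^{-1}u_\lambda$. This proves the global statement
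in Theorem \ref{main} and the second estimate in Theorem \ref{ext}. For general $\sigma>0$ it controls the frequencies
$\lambda\ge\lambda_0$, and on $[0,1]$ the others are controlled by \eqref{sob}. Theorem \ref{main} follows.

For the first estimate in Theorem \ref{ext} it remains to treat $\lambda\ge1$. Then \eqref{extl} holds outside a compact set $K_0$
independent of $\lambda$. Let $\chi$ vanish near $K_0$ and equal $1$ outside a compact set $K$, and take
$z_\lambda=\chi H^{-1}u_\lambda$. Then \eqref{z} follows from \eqref{extl} and interior $L^r$ elliptic regularity on
$\supp\nabla\chi$. Since $Hz_\lambda=u_\lambda$ outside $K$, the proof is complete. \qed

\section{Proof of Theorem \ref{counter}}\label{endpt}

We build a chain of perfect lenses, one at each dyadic scale. Let $F$ be smooth and positive on $(0,1)$, with $F(s)=s$ for
$s\le\frac14$ and $F(s)=1-s$ for $s\ge\frac34$. The metric $ds^2+F(s)^2d\omega^2$ on $[0,1]\times S^{n-1}$ defines a smooth sphere
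which is flat near both poles. Let $G(s,z)$ be this metric in Fermi coordinates along one meridian. Then $G-I=O(|z|^2)$. For small
$|z|$, we have $G=I$ unless $\frac15\le s\le\frac45$.

Let $\chi\in C_c^\infty(\R^{n-1})$ equal $1$ near $0$, and put $G_\delta=I+\chi(z/\delta)(G-I)$. Then
$\|G_\delta-I\|_{C^1}\lesssim\delta$. Define $g=I$ for $x_1\le1$, and
\[
g(x)=G_\delta(2^{-j}x-e_1)\qquad(2^j\le x_1\le2^{j+1},\ j\ge0).
\]
For small fixed $\delta$, the metric obeys the stated bounds, and $\nabla^2|x|^2\ge\frac32g$ everywhere. So it is non-trapping and has
convex ends with $\sigma>1$.

The metric is Euclidean on $B(y_j,2^j/10)$, where $y_j=2^je_1$. The geodesics leaving $y_j$ in a small cone $\mathcal C$ about $e_1$,
independent of $j$, are meridians. They all reach $y_{j+1}$ after length $2^j$, with direction changed by the isometry
$(\xi_1,\xi')\mapsto(\xi_1,-\xi')$. Put $s_j=2^j-1$.

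Let $b\ge0$ be a nonzero smooth function supported in $\mathcal C$, even in $\xi'$, and homogeneous of degree $0$ for $|\xi|\ge1$. Let
$f_0$ be the distribution $\int e^{i(x-y_0)\cdot\xi}b(\xi)\,d\xi$, cut off near $y_0$. Let $\beta_0\in C_c^\infty((0.99,1.01))$ equal $1$ on
$[0.994,1.006]$, and set
\[
u(t)=e^{-itH}\beta_0(\sqrt H/\lambda)f_0,\qquad\text{so that}\quad\|u(0)\|^2\lesssim\lambda^n .
\]
Fix $J$ and let $\lambda\to\infty$. We compute $u(t,y_j)$ for $1\le j\le J$ and
\[
t\in I_j=\{|2\lambda t/s_j-1|\le0.005\}.
\]
By finite propagation speed we may do this on a closed manifold containing a large ball, at the cost of an error $O(\lambda^{-\infty})$.

The operator $e^{-is_j\sqrt H}$ is a Fourier integral operator that transports principal symbols along the geodesic flow
\cite[\S29.1]{Ho}. The flow maps the cone $\mathcal C$ at $y_0$ isometrically onto the cone $\mathcal C$ at $y_j$. Hence, modulo smooth
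functions,
\[
f_j:=e^{-is_j\sqrt H}f_0=\int e^{i(x-y_j)\cdot\xi}b_j(\xi)\,d\xi,\qquad b_j-c_jb\in S^{-1},
\]
where $c_j$ is a Maslov factor of modulus $1$.

Now $u(t)=m(\sqrt H)f_j$, with $m(\mu)=e^{-it\mu^2+is_j\mu}\beta_0(\mu/\lambda)$. For $t\in I_j$, the Fourier transform of $m$ is
$O(\lambda^{-\infty})$ outside $[-s_j/20,s_j/20]$. So only the flat ball about $y_j$ matters, and
\[
u(t,y_j)=\int e^{-it|\xi|^2+is_j|\xi|}\beta_0(|\xi|/\lambda)b_j(\xi)\,d\xi+O(\lambda^{-\infty}).
\]
Stationary phase in $|\xi|$ gives $|u(t,y_j)|\ge c\lambda^{n-1}t^{-1/2}$ for large $\lambda$, with $c$ independent of $j$ and $J$.

Let $\tilde u=e^{H/\lambda^2}u$. This is again a solution, with $\|\tilde u(0)\|^2\lesssim\lambda^n$. For $r=2n/(n-2)$, Lemma \ref{hardy} gives
$\|u(t)\|_{L^\infty}^2\lesssim\lambda^{n-2}\|\tilde u(t)\|_{L^r}^2$. The intervals $I_j$ are disjoint and lie in $[0,1]$. Therefore
\[
\int_0^1\|\tilde u(t)\|_{L^r}^2\,dt\gtrsim\lambda^n\sum_{j=1}^J\int_{I_j}\frac{dt}t\gtrsim J\,\|\tilde u(0)\|^2 .
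\]
Since $J$ is arbitrary, the endpoint estimate fails. \qed

\section{Remarks}\label{rem}

By duality and the Christ--Kiselev lemma, Theorem \ref{main} gives the inhomogeneous estimates for any two non-endpoint admissible pairs. By
Theorem \ref{ext}, on a trapping manifold with $\sigma>1$ the global estimate can fail only at high frequency and inside a fixed compact set.

Two questions are not settled here. First, for ends that do converge to a cone, we have not proved the endpoint beyond the cases in
\cite{Mi,HZ,BM}. In particular the question of \cite{BM} remains open for $q=2$. Theorem \ref{counter} shows that a proof must use more than
\eqref{G1} and \eqref{G2}. Second, the condition $\sigma>1$ entered only through Lemma \ref{uc}, and we do not know whether the global estimates
require it.

\section{Appendix: The refined Strichartz estimate}\label{app}

We use the following case of Lee's theorem \cite[Theorem 1.1]{Lee}, which extends Tao's bilinear estimate for the paraboloid \cite{Tao}. See
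\cite{BS} for its use on manifolds, together with the parabolic rescaling employed below. Put $p_0=\frac{n+3}{n+1}$.

\begin{theorem}[Lee]\label{lee}
Fix $c>0$. Let $\varphi(t,x,\xi)$ and $a(t,x,\xi)$ range over bounded subsets of $C^\infty$, with $a$ supported in a fixed compact subset of
$\R^{1+n}\times\R^n$. Suppose that near $\supp a$ the real phase $\varphi$ is sufficiently close in $C^3$ to $x\cdot\xi-t|\xi|^2$. Let
$T_\mu k=\int e^{i\mu\varphi}a\,k\,d\xi$. If the supports of $k,k'$ are at distance at least $c$, then for $\mu\ge1$ and $\eps>0$
\[
\|T_\mu k\cdot T_\mu k'\|_{L^{p_0}(\R^{1+n})}\le C_\eps\,\mu^{-(n+1)/p_0+\eps}\|k\|\,\|k'\|.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{refined}]
Let $\mathfrak m$ be the supremum in the proposition. Fix $I$, $B$ and the sign, and write $W=W_B^\pm$, $a=a^\pm$, $k=k_{I,B}$. Time is measured
from $t_I$. A \emph{$\delta$-bump} is a function $b$ supported in a ball of radius $O(\delta)$, with $|\partial^\beta b|\lesssim\delta^{-|\beta|}$.
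Here $R^{-1/2}\le\delta\le1$, and we put $\mu=R\delta^2$.

\emph{Step 1: test vectors.} We claim that for every $\delta$-bump $b$,
\begin{equation}\label{sup}
\|W(bk)\|_{L^\infty_{t,x}}\lesssim\delta^{n/2}\mu^{-\eps}\mathfrak m,\qquad\text{and also}\quad R^{-1}\|k\|\lesssim\mathfrak m .
\end{equation}
Indeed, $\delta^{-n/2}W(t)(bk)(y)$ is a constant multiple of $\ang{f,U(-t_I)\beta\phi}$. Here $\phi$ is $\tilde\chi_B$ times the inverse Fourier
transform of $\delta^{-n/2}\,\overline{e^{i\Phi}a\,b}$, with $\Phi$ and $a$ evaluated at $(t,y,\xi)$. Omitting $\tilde\chi_B$ changes $\phi$ negligibly.
So \eqref{wkb}, with larger cutoffs and a corresponding amplitude $a_1$, shows that $U(t)\beta\phi$ differs negligibly from
\[
\psi(x)=\delta^{-n/2}\int e^{i(\Phi(t,x,\xi)-\Phi(t,y,\xi))}a_1(t,x,\xi)\,\overline{a(t,y,\xi)b(\xi)}\,d\xi .
\]
Pick $\xi_0$ in the support of $a(t,y,\cdot)b$, and let $\eta=\partial_x\Phi(t,y,\xi_0)$. Substitute $x=y+x'/\delta$ and $\xi=\xi_0+\delta\zeta$. The phase
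becomes $\eta\cdot(x-y)+x'\cdot\Xi(x',\zeta)$. Since $\mu\ge1$, we have $\Xi=O(\ang{x'})$, with bounded derivatives, and
$\partial_\zeta\Xi=I+O(\eps_0)$. Integration by parts in $\zeta$ shows that $\psi$ has the form in Definition \ref{packet}, with $w=1/\delta$.
Integration by parts in $x$ gives the condition on $\hat\psi$. This proves the first bound.

For the second, note that $U(-t_I)\beta\phi$ is a test vector, with $\psi=0$, whenever $\phi$ is supported in $3B$ and $\|\phi\|\le1/R$.

\emph{Step 2: Whitney decomposition.} For $|\xi|,|\xi'|\le3$ there is a smooth decomposition
\[
1=\sum_\delta\sum_jb_{\delta,j}(\xi)b'_{\delta,j}(\xi'),
\]
over dyadic $\delta\in[R^{-1/2},1]$, into products of $\delta$-bumps. The supports in each pair are at distance $O(\delta)$, and at distance at least $\delta$
except at the smallest scale. For fixed $\delta$, each ball of radius $\delta$ meets $O(1)$ of the supports. To construct it, let $\Sigma_\delta$ be the sum of the
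products of those elements of a $\delta$-scale partition of unity that lie within $C\delta$ of each other, and telescope using
$\Sigma_\delta-\Sigma_{\delta/2}=\Sigma_\delta(1-\Sigma_{\delta/2})$. Accordingly
\[
(Wk)^2=\sum_\delta D_\delta,\qquad D_\delta=\sum_jv_jv_j',\qquad v_j=W(b_{\delta,j}k),\quad v_j'=W(b'_{\delta,j}k).
\]

\emph{Step 3: an estimate at fixed time.} Suppose that the pairs $j$ and $l$ are at distance $d\ge C\delta$. The phase in
$\int v_jv_j'\overline{v_lv_l'}\,dx$ then has $x$-gradient $\gtrsim d$, and its $x$-derivatives of order $i$ are $O(dR^{1-i})$. Since $Rd\ge R^{1/2}$, these terms are
negligible. So \eqref{sup} and the $L^2$ boundedness of $W(t)$ give
\begin{equation}\label{D1}
\|D_\delta\|_{L^\infty_tL^2_x}\lesssim\sup_j\|v_j\|_{L^\infty}\|k\|+R^{-N}\|k\|^2
\lesssim\delta^{n/2}\mu^{-\eps}\,\mathfrak m\,\|k\|.
\end{equation}

\emph{Step 4: the bilinear estimate.} We claim that for every $\eps'>0$
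\begin{equation}\label{D2}
\|D_\delta\|_{L^{p_0}_{t,x}}\lesssim\delta^{n-(n+2)/p_0}\mu^{\eps'}\|k\|^2=\delta^{-2/(n+3)}\mu^{\eps'}\|k\|^2 .
\end{equation}
At the smallest scale, interpolate between $\|D_\delta\|_{L^1}\lesssim R\|k\|^2$ and $\|D_\delta\|_{L^\infty}\lesssim\delta^n\|k\|^2$. At the other scales, by the triangle
and Cauchy--Schwarz inequalities, it suffices to bound one product $W(bk)W(b'k')$ by $\delta^{-2/(n+3)}\mu^{\eps'}\|k\|\|k'\|$, for arbitrary $k,k'$.

Fix $\xi_0\in\supp b$, and use $y=\partial_\xi\Phi(t,x,\xi_0)$ in place of $x$. Tile $\R^n$ by cubes $Q_l$ of side $R\delta$, and consider the tubes $\{y\in Q_l\}$. Let
$k_l$ be the part of $k$ whose inverse Fourier transform lives on $Q_l$. For $|l-l'|\ge C$, integration by parts in $\xi$ gives
\[
|W(bk_{l'})|\lesssim\delta^{n/2}(\mu|l-l'|)^{-N}\|k_{l'}\|\qquad\text{on tube }l .
\]
We always have $|W(bk)|\lesssim\delta^{n/2}\|k\|$, and a tube has volume $O(\mu^{n+1}\delta^{-n-2})$. So these tails are acceptable. By Cauchy--Schwarz in $l$, it is enough to prove
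the bound on a single tube.

On that tube rescale $t$ by $R$, write $y=y_l+R\delta y'$, and write $\xi=\xi_0+\delta\zeta$. Discard the terms of the phase that depend only on $(t,x)$ or only on $\zeta$. By Taylor's
formula, what remains is $\mu$ times a phase that is $O(\eps_0)$-close to $y'\cdot\zeta-t|\zeta|^2$. The supports in $\zeta$ are now at distance at least $1$. Theorem \ref{lee} gives the bound
\[
\delta^n\big(R(R\delta)^n\big)^{1/p_0}\mu^{-(n+1)/p_0+\eps'}\|k\|\,\|k'\|
=\delta^{n-(n+2)/p_0}\mu^{\eps'}\|k\|\,\|k'\|,
\]
which proves \eqref{D2}.

\emph{Step 5: conclusion.} Define $\vartheta\in(0,1)$ by $\vartheta\frac n2=(1-\vartheta)\frac2{n+3}$, and set
\[
\frac2{q_1}=\frac{1-\vartheta}{p_0},\qquad\frac2{r_1}=\frac\vartheta2+\frac{1-\vartheta}{p_0}.
\]
Then $(q_1,r_1)$ is admissible, and $2<q_1<\infty$. Interpolating \eqref{D1} with \eqref{D2} cancels the powers of $\delta$:
\[
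\|D_\delta\|_{L^{q_1/2}_tL^{r_1/2}_x}\lesssim\mu^{\eps'-\eps\vartheta}\,\mathfrak m^\vartheta\|k\|^{2-\vartheta}.
\]
Take $\eps'<\eps\vartheta$ and sum over $\delta$, recalling that $\mu=R\delta^2\ge1$. We get
$\|Wk\|_{L^{q_1}_tL^{r_1}_x}\lesssim\mathfrak m^{\vartheta/2}\|k\|^{1-\vartheta/2}$.

Interpolation with the Strichartz estimates for $W$ from the proof of Lemma \ref{shell} gives $\|Wk\|_Y\lesssim\mathfrak m^\theta\|k\|^{1-\theta}$, for all sufficiently small $\theta>0$ depending
only on $n$ and $q$. Choose $\theta$ with $(1-\theta)\min(q,r)\ge2$. Summing over $I$ and $B$ in $\ell^{\min(q,r)}$, and using $\sum\|k_{I,B}\|^2\lesssim\|f\|^2$, completes the proof.
\end{proof}

\end{document}
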